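\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[The universal property of $F(G)$]{The universal property of $F(G)$\\ without the $F$-inverse hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auinger, Kudryavtseva and Szendrei attached to every $X$-generated group $G$ an $F$-inverse monoid $F(G)$ which maps onto each $X$-generated $F$-inverse monoid with maximum group quotient $G$. We remove the hypothesis that the target be $F$-inverse. More precisely, for every prime $p$ there is an extension $H$ of $G$, with kernel of derived length at most $3$ and exponent dividing $p^3$, such that $F(H)$ maps onto every $X$-generated $E$-unitary inverse monoid with maximum group quotient $G$. Derived length $3$ is best possible. For finite $G$ we also find the optimal nilpotency class of the kernel, and we characterise the pseudovarieties of groups over which $E$-unitary covers can be replaced by $F$-inverse covers.
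\end{abstract}

\maketitle

\section{Introduction}

An inverse monoid is $F$-inverse if every class of its minimum group congruence $\sigma$ has a greatest element. Following an observation of Kinyon, Auinger, Kudryavtseva and Szendrei \cite{AKS} treated the passage to this element as a basic operation and described the resulting universal objects. For an $X$-generated group $G$, they built an $F$-inverse monoid $F(G)$ from the finite subgraphs of the Cayley graph of $G$. Their main theorem says that $F(G)$ maps onto every $X$-generated $F$-inverse monoid $S$ for which $S/\sigma$ is a canonical quotient of $G$. Kudryavtseva and Lemut Furlani \cite{KLF} gave a second proof, Szak\'acs \cite{Sz2} described the quotients of $F(G)$ by closure operators, and Dolinka and Kudryavtseva \cite{DK} found the universal object for strongly $F$-inverse monoids. Our general references for inverse semigroups are Lawson \cite{Lawson} and Petrich \cite{Petrich}.

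If the target $S$ is merely $E$-unitary, then the theorem fails unless $G$ is enlarged, and the question is how much has to be added. For finite $S$, to ask whether some finite enlargement suffices is to ask the $F$-inverse cover problem of Henckell and Rhodes \cite{HR}. Auinger and Szendrei \cite{ASz} reduced it to finding, for each finite graph, a suitable locally finite variety of groups. Szak\'acs \cite{Sz1} showed that abelian varieties are suitable for very few graphs; see also Szak\'acs and Szendrei \cite{SzSz}. The problem was solved by Auinger, Bitterlich and Otto \cite{ABO}. Their group comes from a long inductive construction adapted to the graph, and their theorem places no restriction on its structure other than finiteness.

The main result of this paper (Theorem \ref{thm:main}) is that one small and uniform enlargement suffices for all groups, finite or infinite. Let $p$ be a prime, and let $H$ be obtained from the $X$-generated group $G$ by forming the universal extension with elementary abelian $p$-kernel three times. Let $S$ be any $X$-generated inverse monoid in which the relators of $G$ are idempotent; this includes all $E$-unitary $S$ with a canonical morphism $G\to S/\sigma$. Then there is a surjective morphism $\phi$ of inverse monoids which respects the generators and makes the diagram
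\begin{center}
\begin{tikzcd}
F(H) \arrow[rr, "\phi"] \arrow[d] & & S \arrow[d]\\
H\arrow[r] & G \arrow[r] & S/\sigma
\end{tikzcd}
\end{center}
commute. The proof, given in Section \ref{sect:main}, does not use \cite{ABO}, so it is also a short new solution of the problem of Henckell and Rhodes. It shows that an $E$-unitary cover over a finite $p$-group, a solvable group or an amenable group can always be replaced by an $F$-inverse cover over a group of the same kind.

In Section \ref{sect:opt} we show that the theorem is sharp: already for $G=\mathbb{Z}_5\times\mathbb{Z}_5$, no extension with metabelian kernel will do. For finite $G$ we show that a kernel of nilpotency class $|G|-1$ always suffices and that, for a suitable generating set, no smaller class does. In Section \ref{sect:pseudo} we prove that $E$-unitary covers over a pseudovariety of groups can always be replaced by $F$-inverse covers over it if and only if it is arboreous in the sense of Auinger and Steinberg \cite{ASt}. The covers in \cite{ABO} have the additional feature of being generated by $X$ as inverse monoids. In Section \ref{sect:strong} we obtain this as well, with a $p$-group as kernel, although without a uniform bound on its derived length.

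Section \ref{sect:prelim} fixes notation, and Section \ref{sect:morph} translates the problem into one about graphs.

\section{Preliminaries}\label{sect:prelim}

Morphisms and premorphisms are written on the right. Unless stated otherwise, morphisms are morphisms of inverse monoids. Throughout, $p$ is a prime.

\subsection{Covers and premorphisms}
If $T$ is $F$-inverse, then $m_h$ denotes the greatest element of the class $h\in T/\sigma$. A \emph{cover} of $S$ \emph{over} a group $H$ is an inverse monoid $T$ with $T/\sigma\cong H$ together with a surjective, idempotent separating morphism $T\to S$.

A mapping $\psi$ from a group $H$ to an inverse monoid $S$ is a \emph{premorphism} if $1\psi=1$, $h^{-1}\psi=(h\psi)^{-1}$ and $h\psi\cdot k\psi\le (hk)\psi$ for all $h,k\in H$. An example is $h\mapsto m_h$. For every premorphism $\psi$,
\[
T_\psi=\{(s,h)\in S\times H: s\le h\psi\}
\]
is an $F$-inverse monoid. Its $\sigma$-classes are the fibres of the projection onto $H$, with greatest elements $(h\psi,h)$. If the projection to $S$ is onto, then $T_\psi$ is a cover of $S$ over $H$; see \cite[Theorem VII.6.11]{Petrich}.

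\subsection{Generators and Cayley graphs}
An \emph{$X$-generated} structure $A$ comes with a mapping $x\mapsto x_A$, not necessarily injective, from $X$ onto a generating set. A morphism between such structures is \emph{canonical} if it respects the generators. We write $\I_X$ for the monoid of words over $X\cup X^{-1}$ and $[w]_A$ for the value of $w\in\I_X$ in $A$.

Let $G$ be an $X$-generated group. An $X$-generated inverse monoid $S$ is \emph{admissible for $G$} if $[w]_S$ is idempotent whenever $[w]_G=1$. This implies that there is a canonical morphism $G\to S/\sigma$, and for $E$-unitary $S$ the converse holds. Every finite $X$-generated $S$ is admissible for a finite group: represent $S$ by partial bijections of a finite set and extend the generators to permutations.

The Cayley graph $\Cay(G)$ has vertex set $G$ and set of positive edges $G\times X$. The edge $(g,x)$ leads from $g$ to $gx_G$ and has label $x$. Every edge has a formal inverse, and subgraphs are closed under inversion of edges. The subgraph spanned by a path $q$ is $\langle q\rangle$. We write $\pi(w)$ for the path from $1$ with label $w$, and $\Gamma_w$ or $\Gamma^G_w$ for $\langle\pi(w)\rangle$. With $G$ acting by left multiplication,
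\[
\Gamma_{uv}=\Gamma_u\cup[u]_G\Gamma_v\qquad\text{and}\qquad [w]_G\Gamma_{w^{-1}}=\Gamma_w.
\]

For a path $q$ in any oriented graph and a positive edge $e$, let $n_e(q)$ be the number of occurrences of $e$ in $q$ minus that of $e^{-1}$. For a set $W$ of vertices, let $\eps_W(e)$ be $1$ if $e$ leaves $W$, $-1$ if $e$ enters $W$, and $0$ otherwise. If $q$ starts in $W$ and ends outside $W$, then
\begin{equation}\label{eq:cut}
\sum_e\eps_W(e)\,n_e(q)=1.
\end{equation}

\begin{lemma}\label{lem:flow}
The ends of $q$ are joined by a path which uses only edges $e^{\pm1}$ with $n_e(q)\not\equiv0\pmod p$.
\end{lemma}

\begin{proof}
Otherwise \eqref{eq:cut} fails modulo $p$ for the set $W$ of vertices which can be reached from the initial vertex of $q$ along such edges.
\end{proof}

\subsection{Extensions of groups}
An \emph{extension} of $G$ is an $X$-generated group $H$ with a canonical morphism onto $G$; its \emph{kernel} is the kernel of that morphism. A bar denotes the image in $G$ of an element of $H$, and also the image in $\Cay(G)$ of a subgraph of $\Cay(H)$. Thus $\ol{\Gamma^H_w}=\Gamma_w$.

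Write $G=\Phi/N$ with $\Phi$ free on $X$. The \emph{Gasch\"utz extension} of $G$ is $G^{[p]}=\Phi/[N,N]N^p$, and we put
\[
G^{[p,3]}=((G^{[p]})^{[p]})^{[p]}.
\]
The kernel of $G^{[p,3]}\to G$ has derived length at most $3$ and exponent dividing $p^3$. It is therefore a locally finite $p$-group, and it is finite if $G$ and $X$ are.

\subsection{The expansions $M(G)$ and $F(G)$}
The monoid $F(G)$ consists of the pairs $(\Gamma,g)$, where $\Gamma$ is a finite subgraph of $\Cay(G)$ with $1,g\in\Gamma$, under the product
\[
(\Gamma,g)(\Xi,h)=(\Gamma\cup g\Xi,gh).
\]
We have $(\Gamma,g)^{-1}=(g^{-1}\Gamma,g^{-1})$, and $(\Gamma,g)\le(\Xi,h)$ if and only if $g=h$ and $\Gamma\supseteq\Xi$. The monoid is $F$-inverse with $F(G)/\sigma=G$ and $m_g=(\{1,g\},g)$. Its generators are the elements $(\Gamma_x,x_G)$. The pairs with $\Gamma$ connected form the \emph{Margolis--Meakin expansion} $M(G)$, an $X$-generated $E$-unitary inverse monoid in which $w$ has the value $(\Gamma_w,[w]_G)$.

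\begin{theorem}\label{thm:known}
Let $G$ be an $X$-generated group.
\begin{enumerate}
\item \textup{(\cite{MM}; see also \cite[Section 2]{ABO})} If $S$ is admissible for $G$, then there is a canonical morphism $M(G)\to S$.
\item \textup{(\cite[Section 4]{AKS})} As an inverse monoid, $F(G)$ is generated by the elements $(\Gamma_x,x_G)$ and $m_g$.
\item \textup{(\cite[Theorem 4.7]{AKS})} Let $T$ be an $F$-inverse monoid which is $X$-generated in the signature enriched by $t\mapsto m_{t\sigma}$. If there is a canonical morphism $G\to T/\sigma$, then there is a canonical morphism $F(G)\to T$ in that signature.
\end{enumerate}
\end{theorem}

\section{Morphisms from $F(H)$ to arbitrary inverse monoids}\label{sect:morph}

Let $H$ be an $X$-generated group and $S$ an inverse monoid with a mapping $x\mapsto x_S$. Call a premorphism $\psi\colon H\to S$ \emph{dominating} if $x_S\le x_H\psi$ for all $x\in X$. By induction on length, we then have
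\begin{equation}\label{eq:dom}
[w]_S\le[w]_H\psi\qquad(w\in\I_X).
\end{equation}
The following is a reformulation of Theorem \ref{thm:known}(3); compare \cite[Section 4]{KLF}.

\begin{proposition}\label{prop:bij}
The rule $h\psi=m_h\phi$ defines a bijection between the morphisms $\phi\colon F(H)\to S$ which respect the generators and the dominating premorphisms $\psi\colon H\to S$.
\end{proposition}

\begin{proof}
Since $h\mapsto m_h$ is a dominating premorphism into $F(H)$, the rule defines a dominating premorphism into $S$. It determines $\phi$ by Theorem \ref{thm:known}(2). Conversely, given $\psi$, let $T$ be the subalgebra of $T_\psi$ generated in the enriched signature by the pairs $(x_S,x_H)$. It projects onto $H$, so it contains all pairs $(h\psi,h)$, and $T/\sigma=H$. Theorem \ref{thm:known}(3) gives a canonical morphism $F(H)\to T$ with $m_h\mapsto(h\psi,h)$. Compose it with the projection to $S$.
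\end{proof}

\begin{remark}
Suppose that $S$ is an $X$-generated inverse monoid with $S/\sigma=G$. If $\psi\colon G\to S$ is dominating, then by \eqref{eq:dom} each $g\psi$ is the greatest element of the class $g$. So a morphism $F(G)\to S$ respecting the generators exists only if $S$ is $F$-inverse. For other targets, $G$ has to be enlarged.
\end{remark}

By Theorem \ref{thm:known}(1), the decisive target is $M(G)$. Let $H$ be an extension of $G$. A \emph{support function} assigns to each $h\in H$ a connected subgraph $\Psi(h)$ of $\Cay(G)$ containing $1$ and $\bar h$ in such a way that, for all $h,k\in H$ and $w\in\I_X$,
\begin{enumerate}
\item[(S1)] $\Psi(hk)\subseteq\Psi(h)\cup\bar h\Psi(k)$,
\item[(S2)] $\bar h\Psi(h^{-1})=\Psi(h)$,
\item[(S3)] $\Psi([w]_H)\subseteq\Gamma_w$.
\end{enumerate}
The next lemma goes back, in substance, to \cite{ASz}.

\begin{lemma}\label{lem:support}
Let $G$ and $H$ be $X$-generated groups.
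\begin{enumerate}
\item There is a morphism $F(H)\to M(G)$ respecting the generators if and only if $H$ is an extension of $G$ with a support function.
\item Let $T$ be $F$-inverse and $\theta\colon T\to M(G)$ a surjective morphism. Then the induced morphism $T/\sigma\to G$ restricts, on some $X$-generated subgroup, to an extension of $G$ with a support function.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\psi\colon H\to M(G)$ is dominating, then by \eqref{eq:dom} the second component of $[w]_H\psi$ is $[w]_G$. So $H$ is an extension of $G$, and $\psi$ has the form $h\mapsto(\Psi(h),\bar h)$. A mapping of this form is a dominating premorphism exactly when (S1)--(S3) hold. Now apply Proposition \ref{prop:bij}.

(2) Choose $t_x\in T$ with $t_x\theta=(\Gamma_x,x_G)$. On the subgroup generated by the elements $t_x\sigma$, the mapping $h\mapsto m_h\theta$ is a dominating premorphism.
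\end{proof}

\section{The universal property over a threefold extension}\label{sect:main}

\subsection{Motivation}
A support function has to choose a connected graph for every $h$, and the choices have to be compatible with multiplication on both sides. We meet these demands one at a time. The first extension allows us to choose a connected graph for each group element, with no compatibility at all. The second allows a choice which is stable when the terminal vertex of a path is moved, the initial vertex being held fixed. In the third we attach these one-sided graphs with their fixed ends at the inner vertices of the path, so that both ends of the path become free to move.

\subsection{Connecting extensions}
For an extension $H$ of $G$ and $h\in H$, consider, as in \cite{ASz,Sz1}, the graph
\[
C(h)=C_{H/G}(h)=\bigcap\{\Gamma_w: [w]_H=h\}.
\]
It contains $1$ and $\bar h$, but need not be connected. We call the extension \emph{connecting} if, for every $h$, the vertices $1$ and $\bar h$ lie in the same component of $C(h)$.

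\begin{lemma}\label{lem:C}
The function $C$ satisfies \textup{(S1)--(S3)}.
\end{lemma}

\begin{proof}
If $u$ and $v$ range over the words with values $h$ and $k$, then
\[
C(hk)\subseteq\bigcap_{u,v}(\Gamma_u\cup\bar h\Gamma_v)=C(h)\cup\bar hC(k).
\]
Property (S2) follows from $[w]_G\Gamma_{w^{-1}}=\Gamma_w$, and (S3) holds by definition.
\end{proof}

The next lemma is a standard property of Gasch\"utz extensions; compare \cite{ASt,Au}.

\begin{lemma}\label{lem:gasch}
The extension $H=G^{[p]}$ is connecting.
\end{lemma}

\begin{proof}
Let $n(w)$ be the vector of the residues $n_e(\pi(w))$ modulo $p$. It depends only on the value of $w$ in $\Phi$, and $n(uv)=n(u)+n(v)$ for $u\in N$. Hence $n$ vanishes on $[N,N]N^p$, and $n(w)$ depends only on $h=[w]_H$. Every edge with a non-zero entry in $n(w)$ therefore lies in $C(h)$, and Lemma \ref{lem:flow} applies.
\end{proof}

\subsection{The construction}

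\begin{proposition}\label{prop:three}
Let $G_0=G$, and let $G_{i+1}$ be a connecting extension of $G_i$ for $i=0,1,2$. Then the extension $G_3$ of $G$ has a support function.
\end{proposition}

\begin{proof}
Put $C_i=C_{G_{i+1}/G_i}$, and for $c\in G_{i+1}$ let $c'$ be its image in $G_i$. Bars always refer to $G$, and $\Gamma_w$ is always taken in $\Cay(G)$. Since $C_i(c)$ contains a path from $1$ to $c'$, there is a word $u$ with
\begin{equation}\label{eq:word}
[u]_{G_i}=c'\qquad\text{and}\qquad\Gamma_u\subseteq\ol{C_i(c)}.
\end{equation}

\emph{Step 1.} For $a\in G_1$, let $\Theta(a)$ be the component of $1$ in $C_0(a)$. It is connected, contains $1$ and $\bar a$, and satisfies
\begin{equation}\label{eq:step1}
\Theta([w]_{G_1})\subseteq\Gamma_w\qquad(w\in\I_X).
\end{equation}

\emph{Step 2.} For $b\in G_2$, put
\[
\Lambda(b)=\ol{C_1(b)}\cup\bigcup_a\Theta(a),
\]
where $a$ runs through the vertices of $C_1(b)$. This graph contains $1$ and $\bar b$. It is connected, because each vertex $\bar a$ of $\ol{C_1(b)}$ is joined to $1$ in $\Theta(a)$. Also $\Lambda(1)=\{1\}$. We claim that
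\begin{equation}\label{eq:step2}
\Lambda(b[w]_{G_2})\subseteq\Lambda(b)\cup\bar b\Gamma_w\qquad(b\in G_2,\ w\in\I_X).
\end{equation}
By Lemma \ref{lem:C} we have $C_1(b[w]_{G_2})\subseteq C_1(b)\cup b'\Gamma_w^{G_1}$. So it suffices to show that $\Theta(a)$ lies in the right-hand side of \eqref{eq:step2} for every vertex $a$ of $b'\Gamma^{G_1}_w$. Choose $u$ for $b$ as in \eqref{eq:word}. Then $a=[uv]_{G_1}$ for some prefix $v$ of $w$, and \eqref{eq:step1} gives
\[
\Theta(a)\subseteq\Gamma_{uv}=\Gamma_u\cup\bar b\Gamma_v\subseteq\ol{C_1(b)}\cup\bar b\Gamma_w.
\]
This proves the claim.

For $b,c\in G_2$, put $\Lambda(b,c)=\bar b\Lambda(b^{-1}c)$. This is a connected graph containing $\bar b$ and $\bar c$. We have $\Lambda(b,b)=\{\bar b\}$ and, for $d\in G_2$ and $w\in\I_X$,
\begin{equation}\label{eq:two}
\Lambda(db,dc)=\bar d\Lambda(b,c),\qquad \Lambda(b,c[w]_{G_2})\subseteq\Lambda(b,c)\cup\bar c\Gamma_w.
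\end{equation}

\emph{Step 3.} Let $h\in G_3$, and choose $u$ for $h$ as in \eqref{eq:word}. Apply the inclusion in \eqref{eq:two} with $(c,w)=(1,u)$ and with $(c,w)=(h',u^{-1})$. Since $\bar h\Gamma_{u^{-1}}=\Gamma_u\subseteq\ol{C_2(h)}$, we obtain
\begin{equation}\label{eq:move}
\Lambda(b,1)\cup\ol{C_2(h)}=\Lambda(b,h')\cup\ol{C_2(h)}\qquad\text{for every }b\in G_2.
\end{equation}
Now define
\[
\Psi(h)=\ol{C_2(h)}\cup\bigcup_b\Lambda(b,1),
\]
where $b$ runs through the vertices of $C_2(h)$. As in Step 2, this graph is connected and contains $1$ and $\bar h$.

For (S1), recall that $C_2(hk)\subseteq C_2(h)\cup h'C_2(k)$. So we only have to consider the graphs $\Lambda(h'c,1)$ with $c$ a vertex of $C_2(k)$. By \eqref{eq:move} and \eqref{eq:two},
\[
\Lambda(h'c,1)\subseteq\ol{C_2(h)}\cup\Lambda(h'c,h')=\ol{C_2(h)}\cup\bar h\Lambda(c,1)\subseteq\Psi(h)\cup\bar h\Psi(k).
\]

For (S2), use $h'C_2(h^{-1})=C_2(h)$ and \eqref{eq:two} to write
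\[
\bar h\Psi(h^{-1})=\ol{C_2(h)}\cup\bigcup_b\Lambda(b,h'),
\]
with $b$ running through the vertices of $C_2(h)$. By \eqref{eq:move} this is $\Psi(h)$.

For (S3), let $h=[w]_{G_3}$. Then $\ol{C_2(h)}\subseteq\Gamma_w$, and every vertex $b$ of $C_2(h)$ is $[v]_{G_2}$ for a prefix $v$ of $w$. By \eqref{eq:two},
\[
\Lambda(b,1)\subseteq\Lambda(b,b)\cup\bar b\Gamma_{v^{-1}}=\Gamma_v\subseteq\Gamma_w.\qedhere
\]
\end{proof}

\subsection{Universal property}

\begin{theorem}\label{thm:main}
Let $G$ be an $X$-generated group, $p$ a prime and $H=G^{[p,3]}$. For every $X$-generated inverse monoid $S$ which is admissible for $G$, there is a surjective morphism $\phi\colon F(H)\to S$ which respects the generators and makes the diagram
\begin{center}
\begin{tikzcd}
F(H) \arrow[rr, "\phi"] \arrow[d] & & S \arrow[d]\\
H\arrow[r] & G \arrow[r] & S/\sigma
\end{tikzcd}
\end{center}
commute. The same holds for every extension $H$ of $G$ which has a support function.
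\end{theorem}

\begin{proof}
By Lemma \ref{lem:gasch} and Proposition \ref{prop:three}, the extension $G^{[p,3]}$ has a support function. Lemma \ref{lem:support} then gives a morphism $F(H)\to M(G)$ respecting the generators, which we compose with the canonical morphism $M(G)\to S$. The composite is onto since $X$ generates $S$. The two morphisms $F(H)\to S/\sigma$ in the diagram factor through $F(H)/\sigma=H$ and agree on the generators, so they coincide.
\end{proof}

\begin{corollary}\label{cor:cover}
If an inverse monoid $S$ has an $E$-unitary cover over a group $G$, then it has an $F$-inverse cover over a group $H$ which maps onto $G$ with kernel of derived length at most $3$ and exponent dividing $p^3$. If $S$ and $G$ are finite, then this cover can be chosen finite.
\end{corollary}

\begin{proof}
In the $E$-unitary cover, choose a subset $X$ which maps onto $S$ and onto $G$, and take it finite if $S$ and $G$ are finite. Then $S$ and $G$ are $X$-generated, and $S$ is admissible for $G$. Theorem \ref{thm:main} and Proposition \ref{prop:bij} give a dominating premorphism $\psi\colon G^{[p,3]}\to S$. By \eqref{eq:dom}, $T_\psi$ projects onto $S$.
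\end{proof}

In particular, $H$ is solvable, amenable, locally finite or a $p$-group whenever $G$ is. Since every finite inverse monoid is admissible for a finite group, the same argument shows that it has a finite $F$-inverse cover, which is the theorem of \cite{ABO}.

\section{Optimal kernels}\label{sect:opt}

\subsection{Lower bounds}
A \emph{chain of length $n$} in $\Cay(G)$ consists of distinct vertices $v_0,\dots,v_n$ and simple paths $s_i,t_i$ from $v_{i-1}$ to $v_i$ $(1\le i\le n)$. We require that no two of these $2n$ paths share an edge, in either direction, and that no inner vertex of one of them lies on another.

\begin{theorem}\label{thm:lower}
Suppose that $\Cay(G)$ contains a chain of length $n\ge1$. Let $T$ be an $F$-inverse monoid with a surjective morphism onto $M(G)$, and let $L$ be the kernel of the induced morphism $T/\sigma\to G$. Then $L$ is not nilpotent of class less than $n$. If $n\ge4$, then $L$ is not metabelian.
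\end{theorem}

\begin{proof}
By Lemma \ref{lem:support}(2) there is an extension $H$ of $G$ with a support function $\Psi$ whose kernel $K$ is a subgroup of $L$. It suffices to prove the assertions for $K$.

For a path $q$ from $g$ with label $w$, put $[q]=[w]_H$ and $\Psi(q)=g\Psi([q])$. This is a connected subgraph of $\langle q\rangle$ containing both ends of $q$, and it depends only on $g$ and $[q]$. By (S1) and (S2), $\Psi(qr)\subseteq\Psi(q)\cup\Psi(r)$ and $\Psi(q^{-1})=\Psi(q)$. Hence $\Psi(q)\subseteq\langle r\rangle\cup\Psi(rqr')\cup\langle r'\rangle$, that is,
\begin{equation}\label{eq:persist}
\text{an edge of $\Psi(q)$ which lies on neither $r$ nor $r'$ belongs to $\Psi(rqr')$.}
\end{equation}

Choose an edge $e_i$ on $t_i$, and let $B_i$ be the graph spanned by $s_1,t_1,\dots,s_i,t_i$. For a closed path $z$, write $z^q=q^{-1}zq$. Define closed paths $z_i$ at $v_i$ in $B_i$ by
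\[
z_1=s_1^{-1}t_1,\qquad z_{i+1}=(z_i^{s_{i+1}})^{-1}z_i^{t_{i+1}}.
\]
The element $[z_{i+1}]$ is conjugate in $H$ to the commutator of $[z_i]$ with $[t_{i+1}s_{i+1}^{-1}]\in K$. So $[z_i]$ lies in the $i$th term of the lower central series of $K$.

We show by induction that $e_i\in\Psi(z_i)$. Connectedness gives $\Psi(t_1)=\langle t_1\rangle$, so the case $i=1$ follows from \eqref{eq:persist}. Suppose that $e_i\in\Psi(z_i)$. By \eqref{eq:persist}, $e_i$ belongs to $\Psi(z_i^{t_{i+1}})$. This is a connected subgraph of $B_i\cup\langle t_{i+1}\rangle$ containing $v_{i+1}$, so it contains $e_{i+1}$. By \eqref{eq:persist} again, $e_{i+1}\in\Psi(z_{i+1})$. In particular $\Psi(z_n)\ne\{v_n\}$, whence $[z_n]\ne1$. This proves the first assertion.

Now let $n\ge4$, and put
\[
z=z_2,\qquad q=s_3t_4s_4^{-1}s_3^{-1},\qquad r=t_3t_4s_4^{-1}t_3^{-1}.
\]
By \eqref{eq:persist}, $e_2$ belongs to $\Psi(z^{t_3t_4})$. This is a connected subgraph of $B_2\cup\langle t_3t_4\rangle$ containing $v_4$, so it contains $e_4$. By \eqref{eq:persist}, $e_4\in\Psi(z^r)$. The latter graph is connected, contains $v_2$ and lies in $B_2\cup\langle r\rangle$, so it contains $e_3$. But $e_3$ does not lie on $z^q$. Therefore $[z^q]\ne[z^r]$.

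On the other hand, $[q]$ and $[r]$ are elements of $K$ which are conjugate under $[t_3s_3^{-1}]\in K$, so they are congruent modulo $[K,K]$. Since $[z]\in[K,K]$, we would have $[z^q]=[z^r]$ if $[K,K]$ were abelian.
\end{proof}

In $\mathbb{Z}_5\times\mathbb{Z}_5$ with its standard generators $x,y$, the vertices $(i,i)$, $0\le i\le4$, and the paths labelled $xy$ and $yx$ form a chain of length $4$. Applying Theorem \ref{thm:lower} with $T=F(H)$, we obtain the following.

\begin{corollary}
In Theorem \ref{thm:main} and Corollary \ref{cor:cover}, derived length $3$ cannot be replaced by derived length $2$, even for finite abelian $G$ and with no restriction on the exponent.
\end{corollary}

\subsection{Nilpotent kernels}
Let $G$ be finite and $X=G$. Any two distinct vertices $g,h$ are then joined by the two positive edges $(g,g^{-1}h)$ and $(h,h^{-1}g)$, so there is a chain of length $|G|-1$. The resulting lower bound on the nilpotency class is attained. The proof uses a variant of the Magnus expansion without repeated letters, which is due to Milnor \cite{Milnor}.

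\begin{theorem}\label{thm:nilp}
Let $G$ and $X$ be finite. Then $G$ has an extension with a support function whose kernel is a $p$-group of class at most $|G|-1$ and of order at most $p^d$, where $d=(|G||X|)^{|G|}$. For $X=G$, no extension with a support function has a kernel of smaller class.
\end{theorem}

\begin{proof}
Only the existence remains to be shown. Let $E=G\times X$. Call a word over $E$ a \emph{forest word} if its letters are distinct and span a forest in $\Cay(G)$; in particular, no letter is a loop. The other words span an ideal of the free associative $\Fp$-algebra on $E$. Let $R$ be the quotient, which has the forest words as a basis, and let $J$ be the span of the non-empty ones. Then $J^{|G|}=0$ and $\dim J\le d$. So $U=1+J$ is a $p$-group of class at most $|G|-1$ and order at most $p^d$, on which $G$ acts by permuting $E$.

For a path $q$, let $\mu(q)\in U$ be obtained by substituting $1\pm e$ for each $e^{\pm1}$, $e\in E$. Let $H$ be the subgroup of $U\rtimes G$ generated by the pairs $(1+(1,x),x_G)$. Then $[w]_H=(\mu(\pi(w)),[w]_G)$. For $h=(\mu,g)\in H$, let $\Psi(h)$ be spanned by $1$, $g$ and the letters of the forest words which have a non-zero coefficient in $\mu$. Properties (S1) and (S3) are immediate, and (S2) holds because $\mu$ and $\mu^{-1}$ are powers of each other.

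It remains to show that $\Psi(h)$ is connected. Write $\mu=\mu(q)$ with $q$ a path from $1$ to $g$, and let $c(z)$ be the coefficient of $z$ in $\mu$. Let $W$ be the vertex set of the component of $1$ in $\Psi(h)$. No edge $e$ with $\eps_W(e)\ne0$ belongs to $\Psi(h)$. For such an edge we thus have $n_e(q)\equiv c(e)=0$, and so $g\in W$ by \eqref{eq:cut}.

Suppose that $z=e_1\cdots e_k$ is a forest word with $c(z)\ne0$ which has a letter outside $W$, and let $e_j$ be the first such letter. Each letter of $z$ has both ends in $W$ or both ends outside $W$. So inserting an edge $e$ with $\eps_W(e)\neq0$ in front of $e_j$ gives a forest word $z_e$, and $c(z_e)=0$.

Now $c(z)$ is the sum, over all ways of selecting occurrences of $e_1^{\pm1},\dots,e_k^{\pm1}$ in $q$ in this order, of the product of the exponents. For each selection, let $q^*$ be the segment of $q$ which ends just before the selected $e_j^{\pm1}$ and starts just after the selected $e_{j-1}^{\pm1}$ (at $1$, if $j=1$). Then $c(z_e)$ is the same sum with each term multiplied by $n_e(q^*)$. As $q^*$ starts in $W$ and ends outside $W$, equation \eqref{eq:cut} gives
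\[
c(z)=\sum_{\eps_W(e)\ne0}\eps_W(e)\,c(z_e)=0,
\]
a contradiction.
\end{proof}

\section{Pseudovarieties of groups}\label{sect:pseudo}

Proposition \ref{prop:three} applies to arbitrary connecting extensions. This allows us to determine exactly within which classes of finite groups the enlargement can be carried out.

Let $X$ be finite and $\mathcal G$ an $X$-generated profinite group. In this section, $G$ and $H$ range over its finite continuous quotients, and $\gamma_G$ is the image in $G$ of $\gamma\in\mathcal G$. The graph $\Cay(\mathcal G)$ is the inverse limit of the graphs $\Cay(G)$. A closed subgraph is the inverse limit of its images, and it is \emph{connected} if all these images are. The limit of any inverse system of connected subgraphs $\Xi_G\subseteq\Cay(G)$ is connected, since its image in $\Cay(G)$ equals the image of some $\Xi_H$.

Following \cite{ASt}, $\Cay(\mathcal G)$ is \emph{tree-like} if any two vertices lie in a least connected closed subgraph. A pseudovariety $\mathbf H$ of finite groups is \emph{arboreous} if its finitely generated free pro-$\mathbf H$ groups have tree-like Cayley graphs. The equivalence of (1) and (2) below is a variant of \cite[Proposition 4.1]{Au}.

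\begin{theorem}\label{thm:tree}
The following are equivalent:
\begin{enumerate}
\item $\Cay(\mathcal G)$ is tree-like;
\item for every $G$, some $H$ is a connecting extension of $G$;
\item for every $G$, some $H$ admits a morphism $F(H)\to M(G)$ respecting the generators.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:three} and Lemma \ref{lem:support}, (2) implies (3). The converse holds because a support function satisfies $\Psi(h)\subseteq C(h)$ by (S3).

Assume (1), and fix $G$ and $\gamma\in\mathcal G$. Let $\Lambda$ be the image in $\Cay(G)$ of the least connected closed subgraph containing $1$ and $\gamma$, and let $e$ be an edge of $\Lambda$. For each extension $H$ of $G$, delete the preimages of $e^{\pm1}$ from $\Cay(H)$, and let $\Xi_H$ be the component of $1$ in what remains. If $e\notin C_{H/G}(\gamma_H)$, then $\gamma_H\in\Xi_H$. This cannot happen for all $H$, since otherwise $\varprojlim\Xi_H$ would be a connected closed subgraph containing $1$ and $\gamma$ whose image avoids $e$.

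The graph $C_{H/G}(\gamma_H)$ can only grow when $H$ is replaced by an extension. So for some $H$ it contains all edges of $\Lambda$, and hence joins $1$ to $\gamma_G$. This conclusion persists if $\gamma$ is replaced by any element of the open set $\{\delta:\delta_H=\gamma_H\}$ and $H$ by any of its extensions. By compactness, one $H$ serves for all $\gamma$, which is (2).

Assume (2), and fix $\gamma$. Let $\Xi_G$ be the component of $1$ in $\bigcup_H C_{H/G}(\gamma_H)$, where $H$ runs through the extensions of $G$. It contains $\gamma_G$ by (2). If $G'$ lies between $H$ and $G$, then the image of $C_{H/G'}(\gamma_H)$ is contained in $C_{H/G}(\gamma_H)$. So the $\Xi_G$ form an inverse system, whose limit $\Xi$ is connected and contains $1$ and $\gamma$.

Let $\Theta$ be any connected closed subgraph containing $1$ and $\gamma$. Its image in $\Cay(H)$ contains a path from $1$ to $\gamma_H$, so its image in $\Cay(G)$ contains $C_{H/G}(\gamma_H)$. Hence $\Xi\subseteq\Theta$. Other pairs of vertices are handled by translation.
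\end{proof}

\begin{corollary}
A pseudovariety $\mathbf H$ of finite groups is arboreous if and only if every finite inverse monoid with an $E$-unitary cover over a member of $\mathbf H$ has an $F$-inverse cover over a member of $\mathbf H$.
\end{corollary}

\begin{proof}
The finite continuous quotients of the free pro-$\mathbf H$ group on $X$ are the $X$-generated members of $\mathbf H$. If $\mathbf H$ is arboreous, repeat the proof of Corollary \ref{cor:cover} with the group provided by Theorem \ref{thm:tree}(3). Conversely, let $G\in\mathbf H$ be $X$-generated. The finite monoid $M(G)$ is its own $E$-unitary cover over $G$, so it has an $F$-inverse cover over a member of $\mathbf H$. As $\mathbf H$ is closed under subgroups, Lemma \ref{lem:support} yields condition (3).
\end{proof}

\section{Covers generated by $X$}\label{sect:strong}

The covers obtained so far can be taken to be generated by $X$ in the enriched signature, whereas those of \cite{ABO} are generated by $X$ as inverse monoids. We show that this stronger property is also compatible with a $p$-kernel. From \cite{ABO} we take the idea of using a group generated by the edges of $\Cay(G)$ whose relations are closed under deletion of generators. We construct such a group from Fox derivatives \cite{Fox}.

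\begin{theorem}\label{thm:strong}
Every $X$-generated group $G$ has an extension $H$ whose kernel is a locally finite $p$-group, finite if $G$ and $X$ are, such that
\[
\{([w]_S,[w]_H):w\in\I_X\}
\]
is an $F$-inverse cover of $S$ over $H$ for every $S$ which is admissible for $G$.
\end{theorem}

\begin{proof}
Let $E=G\times X$. For an $E$-generated group $Q$, an edge $e\in E$ and a word $q\in\I_E$, put
\[
\partial_eq=\sum_{q=q_1eq_2}[q_1]_Q-\sum_{q=q_1e^{-1}q_2}[q_1e^{-1}]_Q\in\Fp[Q].
\]
Then $q\mapsto(\partial_eq,[q]_Q)$ is a morphism into the group $\Fp[Q]\rtimes Q$.

For finite $A\subseteq E$ we define $E$-generated finite $p$-groups $K_A$ recursively. The group $K_\varnothing$ is trivial. For $A\neq\varnothing$, let $K_A$ be the image of $\I_E$ in
\[
\prod_{e\in A}\Fp[K_{A-e}]\rtimes K_{A-e},
\]
where $A-e=A\setminus\{e\}$ and the $e$-component is the morphism just described. Write $q\equiv_Aq'$ for equality in $K_A$; it implies $q\equiv_Bq'$ for all $B\subseteq A$.

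For any $B\subseteq E$, let $q|_B$ arise from $q$ by deleting the letters $e^{\pm1}$ with $e\notin B$. We show by induction on $|A|$ that
\begin{equation}\label{eq:retract}
q|_B\equiv_A1\iff q\equiv_{A\cap B}1.
\end{equation}
This is trivial for $A=\varnothing$. Let $e\in A$. By the induction hypothesis, $q\mapsto q|_B$ induces an embedding of $K_{(A\cap B)-e}$ in $K_{A-e}$. If $e\in B$, then the embedding carries $\partial_eq$ to $\partial_e(q|_B)$. So the $e$-component of $q|_B$ in $K_A$ is trivial if and only if that of $q$ in $K_{A\cap B}$ is. If $e\notin B$, then $\partial_e(q|_B)=0$, and the $e$-component of $q|_B$ is trivial if and only if $q\equiv_{A\cap B}1$. Together these give \eqref{eq:retract}.

Let $K$ be the $E$-generated group in which two words are equal when they are equal in every $K_A$. By \eqref{eq:retract}, two words over a finite set $A$ are equal in $K$ as soon as they are equal in $K_A$. So $K$ is a locally finite $p$-group. The construction is invariant under permutations of $E$, so $G$ acts on $K$. Let $H$ be the subgroup of $K\rtimes G$ generated by the pairs $([(1,x)]_K,x_G)$. Reading paths as words over $E$, we have $[w]_H=([\pi(w)]_K,[w]_G)$.

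Fix $h\in H$. Choose $w$ with $[w]_H=h$ such that the set $A$ of positive edges of $\Gamma_w$ is minimal. We claim that $\Gamma_w\subseteq\Gamma_v$ whenever $[v]_H=h$. Suppose instead that some $e\in A$ is not in $\Gamma_v$, and put $q=\pi(w)$ and $r=\pi(v)$. Since $q\equiv_Ar$, we have $\partial_eq=\partial_er=0$ in $\Fp[K_{A-e}]$.

Consider the graph with vertex set $G\times K_{A-e}$ which has, for every $f\in E$ from $g$ to $g'$ and every $k\in K_{A-e}$, an edge $(f,k)$ from $(g,k)$ to $(g',k[f]_{K_{A-e}})$. Let $\tilde q$ be the lift of $q$ starting at $(1,1)$. Modulo $p$, the number $n_{(e,k)}(\tilde q)$ is the coefficient of $k$ in $\partial_eq$, so it vanishes. By Lemma \ref{lem:flow}, the ends of $\tilde q$ are joined by a path lying over $A-e$. Its projection $q'$ is a path from $1$ to $\bar h$ over $A-e$ with $q'\equiv_{A-e}q\equiv_{A-e}r$.

The word $q'r^{-1}$ does not involve $e$, so \eqref{eq:retract} with $B=E-e$ gives $q'\equiv_Ar\equiv_Aq$. Both $q'$ and $q$ are words over $A$, so they are equal in $K$. The label of $q'$ therefore has value $h$, which contradicts the minimality of $A$ and proves the claim.

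By the claim and Theorem \ref{thm:known}(1), $[v]_S\le[w]_S$ for all $v$ with $[v]_H=h$. So in the monoid in question, every fibre of the projection onto $H$ has a greatest element. These fibres are then the $\sigma$-classes. The projection onto $S$ is idempotent separating, because all idempotents have second component $1$.
\end{proof}

\begin{remark}
Theorem \ref{thm:lower} applies to these covers too, so in general their kernels have derived length at least $3$. We do not know whether Theorem \ref{thm:strong} holds with a bound on the derived length which is independent of $G$ and $X$.
\end{remark}

\end{document}
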